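\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\typ}{\nu_{\mathrm{typ}}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\CR}{CR}
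\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Exceptional nesting in the conformal loop ensemble:\\ a zero--infinity law on arbitrary sets and optimal error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_z(t)$ be the number of loops of a $\CLE_\kappa$, $8/3<\kappa<8$, which surround the disk of radius $e^{-t}$ about $z$. For each fixed $\nu$, Miller, Watson and Wilson found the Hausdorff dimension of the set $\Phi_\nu$ where $N_z(t)/t\to\nu$. For an arbitrary Borel set $K$ and an arbitrary gauge, we show that almost surely, for all atypical $\nu$ at once, the Hausdorff measure of $\Phi_\nu\cap K$ is zero or infinite, and we give a deterministic criterion which decides every case. We also determine which functions occur as $N_z$ up to an error $o(t)$, and on sets of what dimension. Finally we find the best possible error term in $N_z(t)\approx\nu t$. It is $O(1)$ below the maximal rate, and an explicit multiple of $t^{1/3}$ at the maximal rate.
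\end{abstract}

\section{Introduction}

For $8/3<\kappa<8$, the conformal loop ensemble $\CLE_\kappa$ is a random countable family of noncrossing loops in a simply connected domain $D\subsetneq\C$, with a conformally invariant law \cite{She,SW}. It describes, provably in some cases, the scaling limit of the interfaces of critical planar lattice models. A fixed point of $D$ lies inside infinitely many loops, and the number of them seen down to a given scale obeys a law of large numbers. This paper is about the points at which that law fails.

\subsection{Overview of main results}

Fix $\kappa\in(8/3,8)$ and a $\CLE_\kappa$ in $D$. Let $N_z(t)$ be the number of loops which surround the ball $B(z,e^{-t})$, and for $\nu\ge0$ let
\[
\Phi_\nu=\{z\in D: N_z(t)=\nu t+o(t)\text{ as }t\to\infty\}.
\]
Miller, Watson and Wilson \cite{MWW} computed the almost sure Hausdorff dimension of $\Phi_\nu$ for each fixed $\nu$. We strengthen their theorem in three ways. We determine every Hausdorff measure of $\Phi_\nu$ on every Borel set (Theorem~\ref{thm:main}). We replace $\nu t$ by an arbitrary function (Theorem~\ref{thm:profile}). And we replace $o(t)$ by the best possible error term (Theorems~\ref{thm:error} and~\ref{thm:second}).

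\subsection{Nesting rates}

Put $\lambda_*=1-\frac2\kappa-\frac{3\kappa}{32}$ and
\begin{equation}\label{eq:gamma}
\Lambda(\lambda)=\log\frac{-\cos(4\pi/\kappa)}{\cos\bigl(\pi\sqrt{(1-4/\kappa)^2+8\lambda/\kappa}\bigr)}\quad(\lambda<\lambda_*),
\qquad
\gamma(\nu)=\sup_{\lambda<\lambda_*}\bigl(\lambda-\nu\Lambda(\lambda)\bigr).
\end{equation}
The function $\gamma$ vanishes only at the typical rate $\typ=1/\Lambda'(0)$. Let $\nu_{\max}$ be the solution of $\gamma(\nu)=2$. Theorem~1.1 of \cite{MWW} states that for each fixed $\nu$, almost surely, $\dimH\Phi_\nu=2-\gamma(\nu)$ if $\nu\le\nu_{\max}$, and $\Phi_\nu=\varnothing$ otherwise.

A \emph{gauge} is a continuous nondecreasing function $h$ on $[0,\infty)$ which is positive on $(0,\infty)$. Only its values near $0$ matter. We write $\CH^h$ for the associated Hausdorff measure. We allow $h\equiv1$, for which $\CH^h$ is counting measure. For a probability measure $\mu$ on $\C$ let
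\[
\omega_\mu(t)=\sup_{x\in\C}\mu\bigl(B(x,e^{-t})\bigr).
\]

\begin{theorem}\label{thm:main}
Let $K\subset D$ be a Borel set and $h$ a gauge. Almost surely, the following holds simultaneously for all $\nu\ge0$ with $\nu\ne\typ$. If $K$ carries a probability measure $\mu$ with
\begin{equation}\label{eq:criterion}
\omega_\mu(t)\le h(e^{-t})\,e^{-\gamma(\nu)t+o(t)},
\end{equation}
then $\CH^h(\Phi_\nu\cap K)=\infty$, and $\CH^h$ is not even $\sigma$-finite on $\Phi_\nu\cap K$. If $K$ carries no such measure, then $\CH^h(\Phi_\nu\cap K)=0$.
\end{theorem}

The typical rate behaves differently, and is trivial. Each fixed point is almost surely in $\Phi_{\typ}$, so by Frostman's lemma and Fubini's theorem, $\CH^h(\Phi_{\typ}\cap K)>0$ almost surely whenever $\CH^h(K)>0$.

\begin{corollary}\label{cor:dim}
(i) Let $K\subset D$ be a nonempty Borel set. Almost surely, for all $\nu\ge0$, the set $\Phi_\nu$ meets $K$ if and only if $K$ carries a probability measure with $\omega_\mu(t)\le e^{-\gamma(\nu)t+o(t)}$, and in that case
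\[
\dimH(\Phi_\nu\cap K)=\dimH K-\gamma(\nu).
\]
(ii) Almost surely, for all $\nu\le\nu_{\max}$ and all nonempty open $O\subset D$, the Hausdorff and packing dimensions of $\Phi_\nu\cap O$ are $2-\gamma(\nu)$. If $\nu\neq\typ$, then simultaneously for all gauges $h$,
\[
\CH^h(\Phi_\nu\cap O)=\begin{cases}\infty&\text{if }\limsup_{r\to0}\log h(r)/\log r\le2-\gamma(\nu),\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

When $\dimH K=\gamma(\nu)$, both outcomes in (i) occur. The set $K$ is hit if it has positive $\gamma(\nu)$-dimensional measure, and is missed if it is a countable union of sets of smaller dimension. For example, the rates which occur on a given line segment are exactly those with $\gamma(\nu)\le1$. The case $K=D$, $h\equiv1$ of Theorem~\ref{thm:main} shows that $\Phi_{\nu_{\max}}$ is uncountable, which needed a separate construction in \cite[Theorem~4.9]{MWW}.

Work on nesting since \cite{MWW} includes its counterpart on random planar maps \cite{BBD}, its relation to thick points of the free field \cite{APP}, and the extremal process of conformal radii \cite{Aid}. We know of no earlier sharpening of the dimension theorem itself. The closest results concern trees. For branching random walks, Attia and Barral \cite{AB} computed all dimensions simultaneously, also for prescribed sets of limit points. They proved the zero--infinity law in (ii) at levels of positive, nonmaximal dimension. The link between the dimension of a tree and its exceptional rays goes back to Lyons and Pemantle \cite{LP}.

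\subsection{General growth functions}

For a nondecreasing function $f$ on $[0,\infty)$, let $\Phi(f)=\{z\in D:N_z(t)=f(t)+o(t)\}$. Unlike the sets $\Phi_\nu$, these sets cover $D$. A \emph{path} is a nondecreasing, locally absolutely continuous function $g$ with $g(0)=0$. Put
\[
I_g(t)=\int_0^t\gamma(g'(s))\,ds,\qquad
\bar\gamma(f)=\inf\Bigl\{\limsup_{t\to\infty}\frac{I_g(t)}t:\ g\text{ is a path and }g(t)=f(t)+o(t)\Bigr\},
\]
with $\inf\varnothing=\infty$.

\begin{theorem}\label{thm:profile}
(i) Almost surely, for all nondecreasing $f$ and all nonempty open $O\subset D$, the set $\Phi(f)\cap O$ is nonempty if and only if $\bar\gamma(f)\le2$, and then $\dimH(\Phi(f)\cap O)=2-\bar\gamma(f)$.

(ii) Fix a Borel set $K\subset D$, a gauge $h$, and a nondecreasing $f$ with
\begin{equation}\label{eq:atypical}
\liminf_{t\to\infty}\ t^{-1}\sup_{s\le t}|f(s)-\typ s|>0 .
\end{equation}
If there are a probability measure $\mu$ on $K$ and a path $g=f+o(t)$ with $\omega_\mu(t)\le h(e^{-t})e^{-I_g(t)+o(t)}$, then $\CH^h(\Phi(f)\cap K)=\infty$ almost surely. Otherwise $\CH^h(\Phi(f)\cap K)=0$ almost surely.
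\end{theorem}

\subsection{Error terms}

\begin{theorem}\label{thm:error}
(i) Let $K\subset D$ be a Borel set. Almost surely, for all $\nu>0$, the set
\[
\{z\in K:N_z(t)=\nu t+O(1)\}
\]
is nonempty if and only if $\gamma(\nu)<\dimH K$, and then it has dimension $\dimH K-\gamma(\nu)$.

(ii) Let $a_*=\frac32\bigl(3\pi^2/(\gamma'(\nu_{\max})\gamma''(\nu_{\max}))\bigr)^{1/3}$. Almost surely, for all $\xi\in\R$, there is a point $z\in D$ with
\begin{equation}\label{eq:barrier}
N_z(t)\ge\nu_{\max}t-a_*t^{1/3}\Bigl(1-\frac{\xi}{(\log t)^2}\Bigr)\quad\text{for all large }t
\end{equation}
if and only if $\xi\le1$.
\end{theorem}

For $\kappa=6$ we have $\nu_{\max}\approx0.796$ and $a_*\approx1.43$. The constant $a_*$ is the analogue of Jaffuel's critical barrier for branching random walk \cite{Jaf}. Roberts \cite{Rob} proved that branching Brownian motion survives above a curve of the form \eqref{eq:barrier}.

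At the scale $t^{1/3}$ there is a second spectrum inside each $\Phi_\nu$. For real $\alpha<\beta$, let $\Phi_\nu^{\alpha,\beta}$ be the set of $z$ for which $(N_z(t)-\nu t)/t^{1/3}$ has lower limit $\alpha$ and upper limit $\beta$. Define
\[
h_{\nu,b}(r)=r^{2-\gamma(\nu)}e^{b(\log1/r)^{1/3}},\qquad
b_\nu(\alpha,\beta)=\max\{\alpha\gamma'(\nu),\beta\gamma'(\nu)\}+\frac{3\pi^2}{2\gamma''(\nu)(\beta-\alpha)^2}.
\]
When $\nu=\nu_{\max}$ we always assume $b\le0$, so that $h_{\nu,b}$ is a gauge.

\begin{theorem}\label{thm:second}
Almost surely, for all $\nu\in(0,\nu_{\max}]$, all $\alpha<\beta$ and all $b$, the measure $\CH^{h_{\nu,b}}(\Phi_\nu^{\alpha,\beta})$ is infinite if $b\ge b_\nu(\alpha,\beta)$ and zero otherwise.
\end{theorem}

We briefly explain the proofs. The lower bound in \cite{MWW} is a second moment argument for one value of $\nu$, and it loses a factor $e^{o(t)}$. We instead use measure-valued martingales, as in Kahane \cite{Kah}, and stop each nested sequence of loops when its diameter first drops below $e^{-t}$. The next increment of such a martingale is then a sum of small independent terms, so it is exponentially concentrated. A union bound treats uncountably many martingales at once, with only a polynomial loss (Proposition~\ref{prop:corridor}). This use of concentration follows an idea of Shmerkin and Suomala \cite{SS}. For the converse in Theorem~\ref{thm:main}, we choose a random point of $\Phi_\nu\cap K$ and show that its law, suitably conditioned, satisfies \eqref{eq:criterion}.

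\subsection*{Outline}

Section~\ref{sec:prelim} recalls what we need about CLE and gives estimates for the associated random walk. Section~\ref{sec:cle} contains the two estimates which involve many points at once. We prove Theorems~\ref{thm:main} and~\ref{thm:profile} and Corollary~\ref{cor:dim} in Section~\ref{sec:dim}, and Theorems~\ref{thm:error} and~\ref{thm:second} in Section~\ref{sec:error}.

\section{Preliminaries}\label{sec:prelim}

We introduce the conformal radius walk in Section~\ref{sec:walk}, study its rate function in Section~\ref{sec:ld}, and estimate some of its probabilities in Section~\ref{sec:rw}.

\subsection{The conformal radius walk}\label{sec:walk}

For a rational point $x\in D$, let $U_x^n$ be the component containing $x$ of the complement of the $n$th loop around $x$. Let $\CU_n$ be the family of these disjoint simply connected domains, with $\CU_0=\{D\}$. For any $z\in D$, we write $U_z^n$ for the member of $\CU_n$ containing $z$, if there is one. Thus $N_z(t)$ is the number of $n\ge1$ with $B(z,e^{-t})\subset U^n_z$. Write $\CR$ for conformal radius, and put
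\[
T_n(z)=\log\frac{\CR(z,U_z^{n-1})}{\CR(z,U_z^n)},\qquad S_n=T_1+\dots+T_n,\qquad R(s)=\#\{n\ge1:S_n\le s\}.
\]
Besides conformal invariance, we use three facts.
\begin{itemize}
\item[(F1)] A fixed point almost surely lies in a member of each $\CU_n$. Given $\CU_1,\dots,\CU_n$, the loops inside the members of $\CU_n$ are independent $\CLE_\kappa$'s in these domains (\cite{She}, \cite[Proposition~1]{SSW}).
\item[(F2)] For fixed $z$ we have $\log\E e^{\lambda T_1}=\Lambda(\lambda)$. The density of $T_1$ is continuous and positive on $(0,\infty)$, and is comparable to $e^{-\lambda_*x}$ for $x\ge1$ \cite[Theorem~1 and equation (4)]{SSW}.
\item[(F3)] There is $r_0<1$ such that $\P[U_0^1\subset B(0,r_0)]>0$ when $D=\D$ \cite[Lemma~3.3 and (3.4)]{MWW}.
\end{itemize}

Call step $n$ \emph{round} at $z$ if a conformal map $U_z^{n-1}\to\D$ sending $z$ to $0$ maps $U_z^n$ into $B(0,r_0)$. By a \emph{step} we mean $T_n$ together with the indicator of roundness. For fixed $z$ the steps are i.i.d., and we write $(\CG_n)$ for their filtration. By the Koebe growth theorem, there is an integer $c_0\ge0$ such that $\diam U_z^n\le e^{c_0}\CR(z,U_z^{n-1})$ whenever step $n$ is round. In particular $\diam U_z^n\to0$ almost surely for fixed $z$. Define
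\[
V_n=\max\bigl(\{0\}\cup\{S_{i-1}-c_0:\ i\le n,\ \text{step $i$ is round}\}\bigr).
\]
Let $V'_n$ be the same quantity computed from the steps after the $j$th. Since $\CR(z,U)\le\diam U$, we have
\begin{equation}\label{eq:diam}
\diam U_z^{j+n}\le e^{-V_n'}\diam U_z^j,\qquad\text{and}\qquad V_{j+n}\ge S_j+V_n'\ \text{ if }V'_n>0 .
\end{equation}

\subsection{Large deviations}\label{sec:ld}

The function $\gamma$ is continuous and strictly convex on $[0,\infty)$, and for each $\nu>0$ there is a unique $\lambda$ with $\Lambda'(\lambda)=1/\nu$ \cite[Propositions~2.6, 2.7 and 3.1]{MWW}. For this $\lambda$,
\[
\gamma(\nu)=\lambda-\nu\Lambda(\lambda),\qquad\gamma'(\nu)=-\Lambda(\lambda),\qquad\gamma''(\nu)=1/(\nu^3\Lambda''(\lambda)).
\]
When $\nu$ is fixed we write $\gamma,\gamma',\gamma''$ for these values. Put $Y_n=n-\nu S_n$, and let $\P_\nu$ be the law with density
\begin{equation}\label{eq:tilt}
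Z_n=e^{\lambda S_n-n\Lambda(\lambda)}=e^{\gamma S_n+\gamma'Y_n}
\end{equation}
on $\CG_n$. Under $\P_\nu$ the steps are i.i.d.\ and are round with positive probability. The walk $Y$ is centered, and its increments have exponential tails and variance $\sigma^2=1/(\nu\gamma'')$.

The function $\Lambda$ is an increasing bijection from $(-\infty,\lambda_*)$ to $\R$. With $\psi(\theta)=-\Lambda^{-1}(-\theta)$ we have $\gamma(\nu)=\sup_{\theta\in\R}(\theta\nu-\psi(\theta))$, so $\gamma$ is superlinear. Hence for each $\delta>0$,
\begin{equation}\label{eq:superlinear}
\nu\le C_\delta+\delta\gamma(\nu),\qquad|\nu-\typ|\le\delta+C_\delta\gamma(\nu)\qquad(\nu\ge0).
\end{equation}
By the first inequality, every path with $I_g(t)=O(t)$ satisfies
\begin{equation}\label{eq:regular}
g(t)=O(t),\qquad g(t')-g(t)=o(t)\ \text{ as }t\to\infty,\ t'/t\to1 .
\end{equation}

We need a version of $I_g$ which applies to step functions and ignores errors $o(t)$. For $j\ge1$ let
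\[
\Theta_j=2^{-j}\Z\cap[-j,j],\qquad\gamma_j(\nu)=\max_{\theta\in\Theta_j}(\theta\nu-\psi(\theta)),\qquad q_j=2^{2^{-j}}.
\]
The $\gamma_j$ are nonnegative, convex and Lipschitz. They increase to $\gamma$, uniformly on compact sets by Dini's theorem. For nondecreasing $f$, define
\[
I_f^j(t)=\sum(b-a)\,\gamma_j\Bigl(\frac{f(b)-f(a)}{b-a}\Bigr),
\]
where the sum is over the intervals $[a,b]=[q_j^i,q_j^{i+1}]$ contained in $[1,t]$.

\begin{lemma}\label{lem:cost}
(i) If $f_1=f_2+o(t)$, then $I^j_{f_1}=I^j_{f_2}+o(t)$. If $g$ is a path, then $I_g^j\le I_g$.

(ii) Let $J$ satisfy $J(t')\le J(t)+C(t'-t+1)$ for $1\le t\le t'$. If $I_f^j\le J+o(t)$ for each $j$, then there is a path $g=f+o(t)$ with $I_g\le J+o(t)$.

In particular $\bar\gamma(f)=\sup_j\limsup_{t\to\infty}I_f^j(t)/t$, and the infimum defining $\bar\gamma(f)$ is attained when it is finite.
\end{lemma}

\begin{proof}
Part (i) follows from the Lipschitz property of $\gamma_j$ and from Jensen's inequality.

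For (ii), note that $f(t)=O(t)$, since $\gamma_1(\nu)\ge\nu-\psi(1)$ and $J(t)\le O(t)$. So the slopes appearing in $I^j_f$ are at most some constant $C_j$. Define $\hat I^j_f$ like $I^j_f$, with $\gamma$ in place of $\gamma_j$. For $i\ge j$, Jensen's inequality gives
\[
\hat I_f^j(t)\le I_f^i(t)+t\sup_{[0,C_j]}(\gamma-\gamma_i).
\]
Letting $i\to\infty$ shows that $\hat I^j_f\le J+o(t)$. Choose powers of two $t_1<t_2<\cdots$ such that $\hat I^j_f(t)\le J(t)+t/j$ for $t\ge t_j$. Let $g$ vanish on $[0,t_1]$. On $[t_j,t_{j+1}]$, let it interpolate $f-f(t_1)$ linearly between the powers of $q_j$.

Let $t\in[t_j,t_{j+1})$, and let $t'\le q_jt$ be the next power of $q_j$. All interpolation nodes up to $t'$ are powers of $q_j$, so by Jensen's inequality
\[
I_g(t)\le\hat I_f^j(t')+O(1)\le J(t')+t'/j+O(1)\le J(t)+o(t).
\]
Since $f$ is monotone and $f-g$ is constant on the nodes, \eqref{eq:regular} gives $g=f+o(t)$. The last assertion follows from (i) and from (ii) with $J$ linear.
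\end{proof}

\subsection{Random walk estimates}\label{sec:rw}

\begin{lemma}\label{lem:renewal}
For each finite $\Theta\subset\R$ there is $C$ with the following property. If $\theta:(0,b]\to\Theta$ is a left-continuous step function with $k$ pieces, then
\[
\E\exp\Bigl(\int\theta\,dR-\int\psi(\theta(s))\,ds\Bigr)\le C^k .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in\Theta$ and let $\lambda=-\psi(\theta)<\lambda_*$, so that $e^{\lambda S_n+\theta n}$ is a martingale. By (F2),
\begin{equation}\label{eq:overshoot}
\P[T_1>a+x\mid T_1>a]\le Ce^{-\lambda_*x}\qquad(a,x\ge0).
\end{equation}
So, given $R(s)$, the overshoot $S_{R(s)+1}-s$ is at most a constant with probability at least $1/2$. Optional stopping at $R(s)+1$ now gives $\E e^{\theta R(s)}\le Ce^{-\lambda s}$.

Given $R|_{[0,a]}$, the time $X$ from $a$ to the next renewal has the tail bound \eqref{eq:overshoot}. Hence the conditional expectation of $e^{\theta(R(a+s)-R(a))}$ is at most $\P[X>s]+C\,\E e^{-\lambda(s-X)}\le C'e^{\psi(\theta)s}$. Apply this to the $k$ pieces in turn.
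\end{proof}

For $m\ge2$ define
\[
p(m,L)=\inf_{x\in[L-1,L]}\P\bigl[\text{step 1 is round and }S_m\in[x,x+1]\bigr].
\]

\begin{lemma}\label{lem:local}
There is an integer $L_0$ such that $p(m,L)>0$ for $L\ge L_0$. For each fixed $A$, we have $p(m,L)\ge e^{-L\gamma(m/L)-o(L)}$ as $L\to\infty$, uniformly in $2\le m\le AL$.
\end{lemma}

\begin{proof}
Choose $c_1$ so that, with positive probability, step 1 is round and $T_1\le c_1$. We require this of step~1, and use step $m$ to land in $[x,x+1]$. By (F2) this gives positivity for $L\ge c_1+3$.

For the estimate, it suffices to treat sequences with $m/L\to\nu\in[0,A]$. Suppose $\nu>0$, and fix a small $\delta>0$. By Cram\'er's theorem \cite[Theorem~2.2.3]{DZ}, the sum $T_2+\dots+T_{m-1}$ lies in $((1-3\delta)L,(1-\delta)L)$ with probability at least
\[
\exp\Bigl(-(1-2\delta)L\,\gamma\Bigl(\frac\nu{1-2\delta}\Bigr)-o(L)\Bigr).
\]
The last step then succeeds with probability at least $ce^{-3\delta\lambda_*L}$, and we let $\delta\to0$. If $\nu=0$, the same sum is at most $L/2$ with probability tending to one. The last step then succeeds with probability at least $ce^{-\lambda_*L}=ce^{-\gamma(0)L}$.
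\end{proof}

The next two lemmas are quantitative forms of Mogul'skii's estimate \cite{Mog}. They are used only in Section~\ref{sec:error}.

\begin{lemma}\label{lem:stripupper}
Let $\Omega=\max_{0\le i\le\ell}Y_i-\min_{0\le i\le\ell}Y_i$. Uniformly for $\nu$ in a compact subset of $(0,\infty)$,
\[
\E_\nu\exp\frac{\pi^2\sigma^2\ell}{2(\Omega+\ell^{1/3})^2}\le C\ell^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\ell$ is large. On $\{\Omega>\sqrt\ell\}$ the integrand is bounded. Let $\Sigma\ni0$ be an interval with integer endpoints, midpoint $m$ and length $w\le\sqrt\ell+2$. Put $w'=w+\ell^{1/3}/2$ and $\phi(y)=\cos(\pi(y-m)/w')$. Then $\phi\ge\ell^{1/3}/(2w')$ on $\Sigma$, and $\phi\ge0$ within distance $\ell^{1/3}/4$ of $\Sigma$. For $y\in\Sigma$, Taylor's formula gives
\begin{align*}
\E_\nu[\phi(y+Y_1);\,y+Y_1\in\Sigma]&\le\E_\nu\phi(y+Y_1)+\P_\nu[|Y_1|>\ell^{1/3}/4]\\
&=\phi(y)\Bigl(1-\frac{\pi^2\sigma^2}{2w'^2}\Bigr)+O(w'^{-3})
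=\phi(y)\Bigl(1-\frac{\pi^2\sigma^2}{2w'^2}\bigl(1+O(\ell^{-1/3})\bigr)\Bigr).
\end{align*}
We have $(w-2+\ell^{1/3})/w'\ge1+c\ell^{-1/6}$. Iterating therefore gives
\[
\P_\nu[Y_i\in\Sigma\text{ for }i\le\ell]\le C\ell\exp\Bigl(-\frac{\pi^2\sigma^2\ell}{2(w-2+\ell^{1/3})^2}\Bigr).
\]
The smallest such interval containing the walk has $w-2\le\Omega$. Sum over the $O(\ell)$ intervals.
\end{proof}

\begin{lemma}\label{lem:striplower}
Fix $\nu>0$. There is $C$ such that the following holds for large $w$. Let $\Sigma$ be an interval of length $w$, let $y$ lie in its middle half, and let $4w^2\le\ell\le w^{2.3}$. Then there is an integer $L$, with $y+\ell-\nu L$ in the middle third of $\Sigma$, such that for each $x\in[0,1]$ the following hold together with $\P_\nu$-probability at least $w^{-C}\exp(-\pi^2\sigma^2\ell/(2w^2))$.
\begin{itemize}
\item[(a)] The point $y+Y_i$ is within $2\sqrt w$ of $\Sigma$ for all $i\le\ell$. It is within $2\sqrt w$ of the left endpoint for $i=\lfloor w^2\rfloor$, and of the right endpoint for $i=2\lfloor w^2\rfloor$.
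\item[(b)] $S_i-V_{i-1}\le\sqrt w$ for $1\le i\le\ell$.
\item[(c)] $x+S_\ell\in[L,L+1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider Brownian motion of variance $\sigma^2$ killed outside $(0,w)$. At times $s\ge w^2/2$, its transition density from $a$ to $b$ is at least
\[
cw^{-1}e^{-\pi^2\sigma^2s/(2w^2)}\sin(\pi a/w)\sin(\pi b/w).
\]
Start such a motion at $y$. Ask it to stay in $\Sigma$ until time $\ell-1$, to be within $1$ of the two endpoints at the two stated times, and to end in the middle fifth. This has probability at least $w^{-C}e^{-\pi^2\sigma^2\ell/(2w^2)}\ge e^{-C'w^{0.3}}$.

The Koml\'os--Major--Tusn\'ady theorem \cite{KMT} couples $y+Y$ with this motion so that their maximal distance at integer times up to $\ell$ exceeds $C\log\ell+u$ with probability at most $Ce^{-cu}$. So this distance is at most $\sqrt w$ outside an event of probability $e^{-c'\sqrt w}$.

Next, $S_i-V_{i-1}$ is at most $c_0$ plus the sum of the steps from the last round step before $i$ (or from step 1, if there is none) up to step $i$. Read backwards, this is a sum of i.i.d.\ variables with exponential tails whose number has a geometric tail. So it has an exponential tail, uniformly in $i$ \cite[Lemma~2.9]{MWW}. Hence $S_i-V_{i-1}\le\sqrt w-4$ for all $i<\ell$, again outside an event of probability $e^{-c'\sqrt w}$.

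Both exceptional events are negligible compared with $e^{-C'w^{0.3}}$. On what remains, $S_{\ell-1}$ lies in an interval of length $O(w)$. So for some integer $L$ we may also require $S_{\ell-1}\in[L-3,L-2]$, at the cost of a factor $c/w$. Then (c) asks $T_\ell$ to lie in a unit subinterval of $[1,4]$, which has conditional probability bounded below. Such a last step preserves (a) and (b).
\end{proof}

\section{CLE estimates}\label{sec:cle}

In Section~\ref{sec:nest} we bound the cost of the nesting at all points of a small ball. In Section~\ref{sec:corr} we construct points whose walks obey prescribed constraints.

\subsection{CLE nesting estimates}\label{sec:nest}

Let $K\subset D$ be compact, and put $\rho_n(z)=-\log\dist(z,\partial U_z^n)$. By the Koebe one-quarter theorem there is $c=c(K)$ such that for $z\in K$,
\begin{equation}\label{eq:koebe}
|\rho_n(z)-S_n(z)|\le c,\qquad N_z(t)\ge n\iff t\ge\rho_n(z).
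\end{equation}
Suppose that $x,z\in K$ and $|x-z|\le e^{-t}/2$. Then $B(x,e^{-s}/2)\subset B(z,e^{-s})\subset B(x,2e^{-s})$ for $s\le t$. After increasing $c$, we get
\begin{gather}
R_x(s-c)\le N_z(s)\le R_x(s+c)\quad\text{for }s\le t,\label{eq:nearN}\\
U_x^n=U_z^n\ \text{ and }\ |S_n(x)-S_n(z)|\le c\quad\text{if }\rho_n(z)\le t.\label{eq:nearS}
\end{gather}

\begin{lemma}\label{lem:moment}
For each compact $K\subset D$ and each $j$ there is $C$ such that, for all $t\ge1$ and all balls $B$ of radius $e^{-t}$,
\[
\E\sup_{z\in K\cap B}\exp I^j_{N_z}(t)\le Ct^C .
\]
\end{lemma}

\begin{proof}
We may replace $K\cap B$ by a subset of diameter at most $e^{-t}/2$. Fix a point $x$ in it. There are $k=O(1+\log t)$ nodes $q_j^i$ in $[1,t]$. By definition, $I^j_{N_z}(t)$ is the maximum of $\int\theta\,dN_z-\int\psi(\theta)\,ds$ over at most $|\Theta_j|^k$ step functions $\theta$. Each of them vanishes on $(0,1]$ and has the form $\theta=\sum_a\theta_a\one_{(0,a]}$, with $a$ running over the nodes.

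Let $\tilde\theta=\sum_a\theta_a\one_{(0,a\pm c]}$, where the sign is that of $\theta_a$. By \eqref{eq:nearN}, $\int\theta\,dN_z\le\int\tilde\theta\,dR_x$ for all $z$ in our set. The function $\tilde\theta$ has $O(k)$ pieces, and it differs from $\theta$ on a set of length $O(k)$. Its values lie in a finite set depending only on $j$ and $c$, because each point is within $c$ of boundedly many nodes. So Lemma~\ref{lem:renewal} gives $\E\exp(\int\tilde\theta\,dR_x-\int\psi(\theta)\,ds)\le C^k$. Now sum over $\theta$.
\end{proof}

\subsection{Points which follow a corridor}\label{sec:corr}

\begin{definition}
Let $(l_n,u_n,v_n)_{n\ge1}$ be nonnegative integers, called entries, and let $0=n_0<n_1<\cdots$ be integers, called checkpoints. Define
\[
E_n=\{l_i\le S_i\le u_i\text{ and }S_i-V_{i-1}\le v_i\text{ for }1\le i\le n\}.
\]
These data form a \emph{corridor} if the following two conditions hold.
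\begin{itemize}
\item[(C1)] For each $k$, $\P[E_{n_k}\mid\CG_{n_{k-1}}]$ is bounded away from zero on $E_{n_{k-1}}$.
\item[(C2)] For some $C$ and every $t\ge1$, there is a checkpoint $n_k\le Ct$ such that $l_{n_k}-v_{n_k}\ge t$ and all entries of index at most $n_k$ are at most $Ct$.
\end{itemize}
A point $z$ \emph{follows} the corridor if there is $j$ such that $l_n\le S_{j+n}(z)-S_j(z)\le u_n$ for all $n\ge1$.
\end{definition}

To a corridor we attach the martingale given by $M_0=1$ and
\[
M_n=M_{n_{k-1}}\frac{\P[E_{n_k}\mid\CG_n]}{\P[E_{n_k}\mid\CG_{n_{k-1}}]}\qquad(n_{k-1}<n\le n_k),
\]
with $M_n=0$ off $E_{n_{k-1}}$. Conditional probabilities are computed by integrating over the later steps. Thus $M_n$ is an everywhere defined function of the first $n$ steps, and it vanishes off $E_n$. Let $M^*(t)$ be the supremum of $1$ and of all values taken by $M_n$ on $\{V_{n-1}<t\}$, $n\ge1$. If $l_{n_k}-v_{n_k}\ge t$, then
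\begin{equation}\label{eq:trunc}
M_n=0\ \text{ on }\{V_{n-1}<t\}\quad\text{for all }n\ge n_k.
\end{equation}
In particular $M^*(t)<\infty$.

\begin{proposition}\label{prop:corridor}
Let $\mu$ be a probability measure on a compact set $K\subset D$. Almost surely, the following holds for all corridors and all gauges $h$ with
\begin{equation}\label{eq:series}
\sum_{t=1}^\infty\frac{t^4M^*(t)\,\omega_\mu(t)}{h(e^{-t})}<\infty .
\end{equation}
The set of points of $K$ which follow the corridor carries a nonzero measure $\varrho$ with $\sup_x\varrho(B(x,r))=o(h(r))$ as $r\to0$. In particular $\CH^h$ is not $\sigma$-finite on this set.
\end{proposition}

\begin{proof}
\emph{Step 1: the approximating measures.} For an integer $t\ge1$, let $\tau_t(z)$ be the least $n\ge0$ with $\diam U_z^n\le e^{-t}$. Let $\CV_t$ be the family of the domains $U_z^{\tau_t(z)}$. They are disjoint, and they cover $\mu$-almost every point. Let $\CF_t$ be generated by the tree of all domains whose parent has diameter greater than $e^{-t}$. Whether a domain belongs to $\CV_t$ is decided by the domain and its ancestors. Applying (F1) one generation at a time, we see that given $\CF_t$, the loops inside the members of $\CV_t$ are independent $\CLE_\kappa$'s. This is the branching property at a stopping line \cite{Jag}.

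Fix an integer $s\ge1$. Let $K_s$ be the set of $z\in K$ such that $B(z,r_s)$ lies in a member of $\CV_s$, where $r_s$ is the largest number of the form $1/i$ which makes $\mu(K_s)\ge1/2$. The set $K_s$ is compact and $\CF_s$-measurable. Given a corridor, let $M_n(z)$ be its martingale evaluated on the steps of $z$ after $\tau_s(z)$. For integers $t\ge0$ put
\[
\mu_t(dz)=\one_{K_s}(z)\,M_{\tau_{s+t}(z)-\tau_s(z)}(z)\,\mu(dz).
\]
If $1\le n\le\tau_{s+t}(z)-\tau_s(z)$, then \eqref{eq:diam} gives $e^{-s-t}<e^{-V'_{n-1}}e^{-s}$. Thus $V'_{n-1}<t$, and so $M_n(z)\le M^*(t)$. Optional stopping for each $z$ therefore gives
\[
\E[\mu_t(Q)\mid\CF_{s+t-1}]=\mu_{t-1}(Q)
\]
for every Borel set $Q$. Moreover, given $\CF_{s+t-1}$, the variable $\mu_t(Q)$ is the sum of the independent variables $\mu_t(Q\cap U)$, $U\in\CV_{s+t-1}$. Each of them is at most
\[
a_t=M^*(t)\,\omega_\mu(s+t-1).
\]

\emph{Step 2: a union bound over all corridors.} Let $X$ be a sum of independent variables with values in $[0,a]$, and let $m=\E X$. For $0<\eps\le1$ we have $\E e^{\pm\eps X/a}\le e^{(\pm\eps+\eps^2)m/a}$. Hence
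\begin{equation}\label{eq:chernoff}
\P\bigl[|X-m|>\eps m+xa/\eps\bigr]\le2e^{-x}.
\end{equation}
Let $\mathcal Q_t$ consist of $\C$ and of the half-open squares of the grids $e^{-i}\Z^2$, $1\le i\le t$, which meet $K$. By \eqref{eq:trunc}, $\mu_t$, $\mu_{t-1}$ and $a_t$ depend on the corridor only through its truncation at any checkpoint $n_k$ with $l_{n_k}-v_{n_k}\ge t$. Let $H$ be the largest of $t$, $n_k$ and the entries of this truncation. There are at most $e^{CH^2}$ triples consisting of $t$, a truncation and a set $Q\in\mathcal Q_t$, for a given value of $H$.

Fix $\delta>0$, and apply \eqref{eq:chernoff} to each triple with $\eps=(t+1)^{-2}$ and $x=AH^2$. If $A=A(\delta,K)$ is large, the event $G_s$ that none of these deviations occurs has probability at least $1-\delta$. By (C2), on $G_s$ every corridor satisfies
\begin{equation}\label{eq:increment}
|\mu_t(Q)-\mu_{t-1}(Q)|\le(t+1)^{-2}\mu_{t-1}(Q)+C_1t^4a_t\qquad(t\ge1,\ Q\in\mathcal Q_t).
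\end{equation}
Here $C_1$ depends on $A$ and on the corridor, but not on $s$. With probability at least $1-\delta$, infinitely many of the $G_s$ occur. Since $\delta$ is arbitrary, it suffices to prove the conclusion on this event. The rest of the argument is deterministic.

\emph{Step 3: the limit measure.} Take a corridor and a gauge which satisfy \eqref{eq:series}. Then $\sum_t t^4M^*(t)\omega_\mu(t)<\infty$, and $\omega_\mu(t)\to0$. By dominated convergence, $\sum_tt^4a_t\to0$ as $s\to\infty$. Choose $s$ such that $G_s$ occurs and $C_1\sum_tt^4a_t\le1/8$. Since $\prod_{t\ge1}(1-(t+1)^{-2})=1/2$, \eqref{eq:increment} shows that $\mu_t(\C)$ is bounded and is at least $1/8$.

If $Q$ is a grid square of side $e^{-i}$, then $\mu_i(Q)\le M^*(i)\omega_\mu(i)$. Applying \eqref{eq:increment} from time $i$ on gives
\[
\sup_{t\ge i}\mu_t(Q)\le C\sum_{t\ge i}t^4M^*(t)\omega_\mu(t)\le Ch(e^{-i})\sum_{t\ge i}\frac{t^4M^*(t)\omega_\mu(t)}{h(e^{-t})}=o(h(e^{-i})).
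\]
Let $\varrho$ be a subsequential weak limit of $\mu_t$. It is nonzero. An open ball of radius $r\in[e^{-i},e^{1-i}]$ meets boundedly many such squares, so $\sup_x\varrho(B(x,r))=o(h(r))$. It follows that $\varrho$ vanishes on every set of finite $\CH^h$ measure.

\emph{Step 4: the support.} Let $K_{s,n}$ be the set of $z\in K_s$ whose walk after $\tau_s(z)$ lies in $[l_i,u_i]$ for $i\le n$. For such $z$, the domain $U_z^{\tau_s(z)+n}$ contains $B(z,r_se^{-u_n}/4)$. So a convergent sequence in $K_{s,n}$ eventually lies in one such domain, together with its limit. Since conformal radii are continuous in $z$, the set $K_{s,n}$ is closed.

If the density of $\mu_t$ is positive at $z$, then $z\in K_{s,m}$ for $m=\tau_{s+t}(z)-\tau_s(z)$. Hence $r_se^{-u_m}/4\le e^{-s-t}$, where $u_0=0$. This forces $m\to\infty$ as $t\to\infty$, uniformly in $z$. So for each $n$, the measure $\mu_t$ is carried by $K_{s,n}$ for large $t$. Therefore $\varrho$ is carried by $\bigcap_nK_{s,n}$, and the points of this set follow the corridor.
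\end{proof}

We record a special case. It uses the covering bound
\begin{equation}\label{eq:doubling}
\omega_\mu(t)\le Ce^{2(t'-t)}\omega_\mu(t')\qquad(t'\ge t).
\end{equation}

\begin{corollary}\label{cor:stairs}
On the event of Proposition~\ref{prop:corridor} the following holds. Let $(n_k)$ and $(t_k)$ be integer sequences with $n_0=t_0=0$, $n_k-n_{k-1}\ge2$, $t_k-t_{k-1}\ge L_0$ and $n_k+t_{k+1}=O(t_k)$. Put $p_k=p(n_k-n_{k-1},t_k-t_{k-1})$, and let $h$ be a gauge with
\begin{equation}\label{eq:stairs}
\sum_{k\ge2}\frac{t_k^5\,e^{2(t_k-t_{k-2})}\,\omega_\mu(t_k)}{p_1\cdots p_k\,h(e^{-t_k})}<\infty .
\end{equation}
Then $\CH^h$ is not $\sigma$-finite on the set of $z\in K$ such that $S_{j+n_k}(z)=t_k+O(1)$ for some $j$.
\end{corollary}

\begin{proof}
For $n_{k-1}<n<n_k$ take the entries $(0,t_k+1,t_k+1)$. For $n=n_k$ take
\[
(t_k,\ t_k+1,\ t_k-t_{k-1}+c_0+1).
\]
Given $E_{n_{k-1}}$, the event $E_{n_k}$ occurs if step $n_{k-1}+1$ is round and $S_{n_k}\in[t_k,t_k+1]$. So its conditional probability is at least $p_k$. Also $l_{n_k}-v_{n_k}=t_{k-1}-c_0-1$, so these data form a corridor. If $t_{k-2}\le t+c_0+1<t_{k-1}$, then \eqref{eq:trunc} gives $M^*(t)\le(p_1\cdots p_k)^{-1}$. With \eqref{eq:doubling}, this shows that \eqref{eq:stairs} implies \eqref{eq:series}.
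\end{proof}

\section{Nesting dimension and Hausdorff measure}\label{sec:dim}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:profile}.

\subsection{Upper bound}

We use Frostman's lemma for general gauges \cite[Section~II]{Car}. It says that a Borel set $E\subset\C$ has $\CH^h(E)>0$ if and only if it carries a probability measure $\varrho$ with $\varrho(B(x,r))\le Ch(r)$ for some $C$, all $x$ and all $r\le1$.

\begin{proposition}\label{prop:select}
Let $K\subset D$ be Borel, let $h$ be a gauge, and let $F_1,F_2,\dots$ be deterministic nondecreasing functions. Let $\Psi$ be the set of $z\in K$ such that, for each $j$, $I^j_{N_z}(t)\ge F_j(t)-o(t)$ along the integers. If $\CH^h(\Psi)>0$ with positive probability, then $K$ carries a probability measure $\mu$ with
\[
\omega_\mu(t)\le h(e^{-t})e^{-F_j(t)+o(t)}\quad\text{for each }j.
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is relatively compact in $D$. For some deterministic $C$, with positive probability $\Psi$ carries a probability measure $\varrho$ with $\varrho(B(x,r))\le Ch(r)$ for all $x$ and $r\le1$. The pairs consisting of a loop configuration and such a measure form a Borel set. By the Jankov--von Neumann selection theorem \cite[Theorem~18.1]{Kec}, we can choose $\varrho$ as a universally measurable function of the configuration, on the event that it exists. On this event, sample a point $\zeta$ from $\varrho$.

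Since $\zeta\in\Psi$, Egorov's theorem gives an event $G$ of positive probability and deterministic sequences $\eps_j(t)\to0$ such that on $G$,
\[
I^j_{N_\zeta}(t)\ge F_j(t)-\eps_j(t)t\quad\text{for each $j$ and all integers }t\ge t_j,
\]
with $t_j$ deterministic. Let $\mu$ be the law of $\zeta$ given $G$. For a ball $B$ of radius $e^{-t}$, Lemma~\ref{lem:moment} and Markov's inequality give
\[
\P[G]\,\mu(B)\le\E\Bigl[\varrho(B);\ \sup_{z\in K\cap B}I^j_{N_z}(t)\ge F_j(t)-\eps_j(t)t\Bigr]\le C_jt^{C_j}h(e^{-t})e^{-F_j(t)+\eps_j(t)t}.
\]
For noninteger $t$, use \eqref{eq:doubling} with $t'=\lceil t\rceil$.
\end{proof}

\begin{proposition}\label{prop:cover}
Almost surely, for all nondecreasing $f$, all $j$ and all $\delta>0$, the set $\Phi(f)$ is a countable union of sets with the following property. For every large integer $t$, the set can be covered by at most $\exp((2+\delta)t-I^j_f(t))$ balls of radius $e^{-t}$.
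\end{proposition}

\begin{proof}
Fix $j$ and a set $K$ from a compact exhaustion of $D$. For each integer $t$, cover $K$ by $O(e^{2t})$ balls $B$ of radius $e^{-t}$. By Lemma~\ref{lem:moment} and the Borel--Cantelli lemma, almost surely
\[
\sum_B\sup_{z\in K\cap B}\exp I^j_{N_z}(t)\le e^{2t+o(t)}.
\]
This event does not involve $f$. On it, each of the sets
\[
\{z\in K:I^j_{N_z}(t)\ge I^j_f(t)-\delta t/2\text{ for all }t\ge m\},\qquad m=1,2,\dots,
\]
has the stated property. By Lemma~\ref{lem:cost}(i), these sets cover $\Phi(f)\cap K$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Let $\mu$ be a probability measure on a Borel set $K\subset D$. Almost surely, the following holds for all paths $g$, gauges $h$ and constants $c>0$. If
\[
\omega_\mu(t)\le h(e^{-t})e^{-J(t)+o(t)},\qquad\text{where }J(t)=\max\{I_g(t),ct\},
\]
then $\CH^h$ is not $\sigma$-finite on $\Phi(g)\cap K$.
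\end{proposition}

\begin{proof}
By restricting $\mu$, we may assume that $K$ is compact. We apply Corollary~\ref{cor:stairs} to a version of $g$ whose slopes are moved slightly towards $\typ$. The cost saved in this way absorbs all the errors. Note that $I_g(t)=O(t)$, by the hypothesis and \eqref{eq:doubling}.

Let $t_k=L_0k^2$ and $L_k=t_k-t_{k-1}$. By Lemma~\ref{lem:local}, there are $\eps_k\to0$ and $A_k\ge\typ$, with $A_k\to\infty$, such that
\[
p(\lfloor yL_k\rfloor+2,L_k)\ge e^{-(\gamma(y)+\eps_k)L_k}\quad\text{for all }y\in[0,A_k].
\]
Let $x_k=(g(t_k)-g(t_{k-1}))/L_k$. Jensen's inequality gives $\sum_{i\le k}L_i\gamma(x_i)\le I_g(t_k)$. For a sequence $\theta_k\downarrow0$ in $[0,1]$, to be chosen, put
\[
y_k=(1-\theta_k)\min\{x_k,A_k\}+\theta_k\typ,\qquad n_k=\sum_{i\le k}(\lfloor y_iL_i\rfloor+2).
\]
Since $\gamma$ is superlinear and $A_i\to\infty$, we have $\sum_{i\le k}L_i(x_i-A_i)^+=o(t_k)$. With \eqref{eq:regular} and $\theta_k\to0$, this gives $n_k=g(t_k)+o(t_k)$.

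By convexity $\gamma(y_i)\le(1-\theta_i)\gamma(x_i)$, so
\[
-\log(p_1\cdots p_k)\le(1-\theta_k)J(t_k)+\sum_{i\le k}\eps_iL_i .
\]
The $k$th term of \eqref{eq:stairs} is therefore at most $\exp(-c\theta_kt_k+e_k)$, where $e_k=o(t_k)$ does not depend on the sequence $(\theta_i)$. Choose $\theta_k\downarrow0$ with $c\theta_kt_k\ge e_k+k$ for large $k$. Then \eqref{eq:stairs} holds.

Finally, suppose that $S_{j+n_k}(z)=t_k+O(1)$. By \eqref{eq:koebe}, $n_{k-1}\le N_z(t)\le j+n_{k+2}$ for $t\in[t_k,t_{k+1}]$ and large $k$. So $z\in\Phi(g)$, by \eqref{eq:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
(i) By Proposition~\ref{prop:cover} and the formula for $\bar\gamma$ in Lemma~\ref{lem:cost}, the set $\Phi(f)$ is empty if $\bar\gamma(f)>2$, and has dimension at most $2-\bar\gamma(f)$ otherwise.

For the converse, apply Proposition~\ref{prop:lower} to normalized area measure on each of the countably many closed rational disks in $D$. Here $\omega_\mu(t)=O(e^{-2t})$. Suppose $\bar\gamma(f)\le2$, and let $g$ attain the infimum defining $\bar\gamma(f)$. The hypothesis holds with $h(r)=r^d$ and $c=2-d$, both for $d=0$ and for $0<d<2-\bar\gamma(f)$. This gives nonemptiness and the lower bound on the dimension.

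(ii) Suppose that $\mu$ and $g$ exist. By \eqref{eq:superlinear}, $\sup_{s\le t}|g(s)-\typ s|\le\delta t+C_\delta I_g(t)$. So \eqref{eq:atypical} implies $I_g(t)\ge ct$ for some $c>0$ and all large $t$, and Proposition~\ref{prop:lower} applies.

Conversely, suppose that $\CH^h(\Phi(f)\cap K)>0$ with positive probability. Let $\mu$ be given by Proposition~\ref{prop:select} with $F_j=I^j_f$. By \eqref{eq:doubling}, the function $J(t)=\log(h(e^{-t})/\omega_\mu(t))$ satisfies the hypotheses of Lemma~\ref{lem:cost}(ii), which supplies $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the set of $y>0$ for which $K$ carries a probability measure with $\omega_\mu(t)\le h(e^{-t})e^{-yt+o(t)}$. It has the form $(0,y_*)$ or $(0,y_*]$, with $0\le y_*\le2$. Countably many measures account for all $y$ in this set. Applying Proposition~\ref{prop:lower} to each of them, with $g(t)=\nu t$ and $c=\gamma(\nu)$, proves the first assertion for all $\nu$ at once.

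For the second assertion, note that every $z\in\Phi_\nu$ satisfies
\begin{equation}\label{eq:linear}
I^j_{N_z}(t)\ge\gamma_j(\nu)t/q_j-o(t),\qquad\text{and }\gamma_j(\nu)/q_j\to\gamma(\nu)\text{ as }j\to\infty .
\end{equation}
For each $j$ and each rational $y>y_*$, apply Proposition~\ref{prop:select} with $F_j(t)=yt$ and $F_i=0$ for $i\ne j$. It shows that the corresponding set $\Psi$ is almost surely $\CH^h$-null. By \eqref{eq:linear}, this settles all $\nu$ with $\gamma(\nu)>y_*$.

There remain at most two deterministic values of $\nu$, those with $\gamma(\nu)=y_*$. For them we use Theorem~\ref{thm:profile}(ii) with $f(t)=\nu t$. Its condition implies \eqref{eq:criterion}, because $I_g(t)\ge t\gamma(g(t)/t)=\gamma(\nu)t+o(t)$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
For (i), apply Theorem~\ref{thm:main}, and the remark after it, with $h(r)=r^d$ for all rational $d\ge0$. By Frostman's lemma, \eqref{eq:criterion} can be satisfied if $d+\gamma(\nu)<\dimH K$, and cannot if $d+\gamma(\nu)>\dimH K$.

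In (ii), the Hausdorff dimension is given by Theorem~\ref{thm:profile}(i). The case of infinite measure is Proposition~\ref{prop:lower} for area measure on rational disks. By Proposition~\ref{prop:cover} and \eqref{eq:linear}, for each $\delta>0$ the set $\Phi_\nu$ is a countable union of sets of upper box dimension less than $2-\gamma(\nu)+\delta$. This bounds the packing dimension. It also gives $\CH^h(\Phi_\nu)=0$ if $h(r)\le r^{2-\gamma(\nu)+\delta}$ along some sequence $r\to0$.
\end{proof}

\section{Error terms and the second spectrum}\label{sec:error}

It is convenient here to work with $Y_n(z)=n-\nu S_n(z)$, where $\nu>0$. Let $z$ be surrounded by infinitely many loops, and let $F$ be a function with $F'(t)\to0$. Then \eqref{eq:koebe} shows that, as $t,n\to\infty$,
\begin{equation}\label{eq:translate}
N_z(t)-\nu t\ge F(t)-O(1)\iff Y_n(z)\ge F(S_n(z))-O(1).
\end{equation}
The same holds for upper bounds.

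\subsection{Bounded error}

\begin{proof}[Proof of Theorem~\ref{thm:error}(i)]
For each rational $d\in(0,\dimH K)$, take a measure $\mu$ on a compact subset of $K$ with $\omega_\mu(t)=O(e^{-dt})$. We work on the event of Corollary~\ref{cor:stairs} for all these measures. Let $\nu>0$ and $0<d'<d-\gamma(\nu)$, and choose $0<\delta<d-d'-\gamma(\nu)$. Put $n_k=km$ and $t_k=\lfloor km/\nu\rfloor$. If $m$ is large, Lemma~\ref{lem:local} gives $p_1\cdots p_k\ge e^{-(\gamma(\nu)+\delta)t_k}$, so \eqref{eq:stairs} holds with $h(r)=r^{d'}$. Since $S_n$ is increasing, the resulting points have $S_n=n/\nu+O(1)$, and hence $N_z(t)=\nu t+O(1)$. This proves the lower bound.

Corollary~\ref{cor:dim} gives the upper bound, and gives emptiness when $\gamma(\nu)>\dimH K$. It remains to treat the at most two values of $\nu$ with $\gamma(\nu)=\dimH K$. We may assume that $K$ is relatively compact in $D$. Fix $A$, a set $K'\subset K$ of diameter at most $e^{-t}/2$, and a point $x\in K'$. Suppose some $z\in K'$ has $\sup_n|Y_n(z)|\le A$. By \eqref{eq:nearS}, there is an integer $A'$ such that $|Y_i(x)|\le A'$ for $i\le n=\lfloor\nu t\rfloor-A'$. By \eqref{eq:tilt}, this has probability at most
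\[
Ce^{-\gamma t}\,\P_\nu[|Y_1|\le2A']^n\le C'e^{-(\gamma+\delta)t}
\]
for some $\delta=\delta(A)>0$. Since $K$ has zero $(\gamma+\delta)$-dimensional measure, a union bound over a cover shows that almost surely $K$ contains no such $z$.
\end{proof}

\subsection{Errors of order $t^{1/3}$}

We cut the walk into blocks ending at the times $k^4$, of lengths $\ell_k=k^4-(k-1)^4$. The function $\Delta$ below is the usual cost of staying in a tube; compare \cite{Jaf,HR}.

\begin{proposition}\label{prop:tube}
Almost surely the following holds. Let $\nu>0$ and $\alpha<\beta$. Let $F_\pm$ be $C^1$ functions with $F_-(t)/t^{1/3}\to\alpha$, $F_+(t)/t^{1/3}\to\beta$ and $F'_\pm(t)=O(t^{-2/3})$. With any large fixed lower limit in the integral, put
\[
\Delta(t)=\max\{\gamma'F_-(t),\gamma'F_+(t)\}+\frac{\pi^2}{2\gamma''}\int^t\frac{ds}{(F_+(s)-F_-(s))^2}.
\]
Let $h$ be a gauge with $h(e^{-t})\ge\exp(-(2-\gamma)t+\Delta(t)+t^{0.3})$ for large $t$. Then the set of $z\in\Phi_\nu^{\alpha,\beta}$ with $N_z(t)\ge\nu t+F_-(t)-t^{0.3}$ for large $t$ has infinite $\CH^h$ measure.
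\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:corridor} to area measure on a disk. Let $\Sigma_k=[F_-(k^4/\nu),F_+(k^4/\nu)]$. Its length is $w_k\asymp k^{4/3}$, so $\ell_k\asymp w_k^{9/4}$. The endpoints of $\Sigma_{k-1}$ and $\Sigma_k$ differ by $O(k^{1/3})$. For $k$ beyond some large $k_0$, the middle third of $\Sigma_{k-1}$ therefore lies in the middle half of $\Sigma_k$.

Choose an integer $t_{k_0}$ with $k_0^4-\nu t_{k_0}$ in the middle third of $\Sigma_{k_0}$. Given $t_{k-1}$, apply Lemma~\ref{lem:striplower} to $\Sigma_k$, $\ell_k$ and $y=(k-1)^4-\nu t_{k-1}$, and put $t_k=t_{k-1}+L$. Then $k^4-\nu t_k$ is in the middle third of $\Sigma_k$, so the construction can continue.

The positive checkpoints of our corridor are $k^4$, $k\ge k_0$. There we take $[l_{k^4},u_{k^4}]=[t_k,t_k+1]$. Up to time $k_0^4$ we impose nothing else, taking $u_n=v_n=t_{k_0}+1$ and, for $n<k_0^4$, $l_n=0$. For $k>k_0$ and $(k-1)^4<n<k^4$, we require $Y_n$ to be within $3\sqrt{w_k}$ of $\Sigma_k$. At the two special times of Lemma~\ref{lem:striplower}(a), we require it to be that close to the relevant endpoint. We round the resulting bounds on $S_n$ outwards to integers. Finally we take
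\[
v_{k^4}=\lceil\sqrt{w_k}\rceil,\qquad v_n=v_{(k-1)^4}+\lceil\sqrt{w_k}\rceil\quad\text{for }(k-1)^4<n<k^4 .
\]

Suppose that $E_{(k-1)^4}$ holds, and that the steps of block $k$ satisfy (a)--(c) of Lemma~\ref{lem:striplower} with $x=S_{(k-1)^4}-t_{k-1}$. Then $E_{k^4}$ holds. For the constraints on $S_n-V_{n-1}$ this follows from \eqref{eq:diam}, since (b) and (c) force $V'_{\ell_k-1}>0$. Hence on $E_{(k-1)^4}$,
\[
\P_\nu[E_{k^4}\mid\CG_{(k-1)^4}]\ge\tilde p_k:=w_k^{-C}\exp(-\pi^2\sigma^2\ell_k/(2w_k^2)).
\]
For $n\le k^4$ we have $\P[E_{k^4}\mid\CG_n]=Z_n\E_\nu[Z_{k^4}^{-1}\one_{E_{k^4}}\mid\CG_n]$, and $Z_{k^4}$ varies by a factor at most $e^{|\lambda|}$ on $E_{k^4}$. This gives (C1). Condition (C2) holds because $t_k\sim k^4/\nu$ and $v_n=O(n^{1/6})$.

The same identity gives $M_n\le CZ_n\prod_{k_0<i\le k}e^{|\lambda|}/\tilde p_i$ for $n$ in block $k$. On $E_n$ we have $S_n=k^4/\nu+O(k^3)$, and $Y_n$ is within $O(k^{2/3})$ of $\Sigma_k$. Using \eqref{eq:tilt} and $\nu\sigma^2=1/\gamma''$, and comparing the sum over blocks with the integral, we get
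\[
\log M_n\le\gamma S_n+\Delta(S_n)+O(k\log k).
\]
If also $V_{n-1}<t$, then $S_n\le t+O(t^{1/6})$. The function $\gamma t+\Delta(t)$ is eventually Lipschitz and increasing; when $\gamma=0$ this holds because $\gamma'=0$ too. So
\[
\log M^*(t)\le\gamma t+\Delta(t)+O(t^{1/4}\log t),
\]
and \eqref{eq:series} holds.

At a point which follows the corridor, $Y_n$ stays within $O(n^{1/6})$ of $[F_-(S_n),F_+(S_n)]$, and comes that close to each endpoint infinitely often. We conclude by \eqref{eq:translate}.
\end{proof}

The matching upper bound uses the tube which a point actually occupies. Let $\Omega_k(z)$ be the maximum minus the minimum of $Y_i(z)$ over $(k-1)^4\le i\le k^4$, and put
\[
W_k(z)=\Omega_k(z)+2\ell_k^{1/3},\qquad
\CE_n(z)=\gamma'Y_n(z)+\frac{\pi^2\sigma^2}2\sum_{k^4\le n}\frac{\ell_k}{W_k(z)^2}.
\]

\begin{proposition}\label{prop:energy}
Almost surely, for all $\nu\in(0,\nu_{\max}]$ and all $b$, the set of $z\in\Phi_\nu$ with
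\begin{equation}\label{eq:energy}
\CE_n(z)\ge bS_n(z)^{1/3}+n^{0.3}
\end{equation}
for infinitely many $n$ has zero $\CH^{h_{\nu,b}}$ measure.
\end{proposition}

\begin{proof}
Fix a compact $K\subset D$ and an integer $A\ge2$. Define $\CE_n^\circ$ like $\CE_n$, but with $\Omega_k+\ell_k^{1/3}$ in place of $W_k$. By \eqref{eq:tilt} and Lemma~\ref{lem:stripupper}, for fixed $x$ and uniformly in $\nu\in[1/A,A]$,
\[
\E\exp\bigl(\gamma S_n(x)+\CE^\circ_n(x)\bigr)\le\exp\bigl(Cn^{1/4}\log(n+1)\bigr).
\]
For each integer $t\ge1$, let $X_t\subset K$ be an $e^{-t}/2$-net with $O(e^{2t})$ points. Consider the terms
\[
\exp\bigl(-2t+\gamma(\nu')S_n(x)+\CE_n^\circ(x)-t^{0.29}\bigr),\qquad x\in X_t,\quad n\le At,\quad\nu'\in[1/A,A]\cap t^{-1}\Z,
\]
where $\CE^\circ_n$ is computed with the rate $\nu'$. Their sum over all indices, including $t$, has finite mean. We work on the event that it is finite.

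Let $\nu\in(1/A,A)$, and let $z\in K\cap\Phi_\nu$ satisfy \eqref{eq:energy} for a large $n$. Take $t=\lceil\rho_n(z)\rceil$, so that $n\sim\nu t$ and $S_n(z)=t+O(1)$. Take $x\in X_t$ within $e^{-t}/2$ of $z$, and $\nu'$ within $1/t$ of $\nu$. By \eqref{eq:nearS}, passing from $(z,\nu)$ to $(x,\nu')$ changes each $Y_i$ with $i\le n$, and also $\gamma S_n+\gamma'Y_n$, by $O(1)$. It changes $\sigma^2$ by $O(1/t)$. The extra $\ell_k^{1/3}$ in $W_k$ absorbs the change in $\Omega_k$ for all but boundedly many $k$. So the corresponding term is at least
\[
\exp\bigl(-(2-\gamma)t+bt^{1/3}+n^{0.3}-t^{0.29}-O(1)\bigr)\ge h_{\nu,b}(e^{-t}).
\]
Consider the closed balls of diameter $e^{-t}$ centered at those $x\in X_t$ for which some term is at least $h_{\nu,b}(e^{-t})$. They have finite total $h_{\nu,b}$-cost, and they cover each $z\in K$ in our set infinitely often. This proves the claim.
\end{proof}

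\begin{proof}[Proof of Theorem~\ref{thm:second}]
If $z\in\Phi_\nu^{\alpha,\beta}$, then by \eqref{eq:translate}, $Y_n/S_n^{1/3}$ has lower limit $\alpha$ and upper limit $\beta$. So $W_k\le(\beta-\alpha+o(1))(k^4/\nu)^{1/3}$, and therefore $\limsup\CE_n/S_n^{1/3}\ge b_\nu(\alpha,\beta)$. Proposition~\ref{prop:energy} gives measure zero for $b<b_\nu(\alpha,\beta)$.

For $b\ge b_\nu(\alpha,\beta)$ we widen the tube on its cheaper side. If $\gamma'\ge0$, take $F_-=(\alpha-1/\log t)t^{1/3}$ and $F_+=\beta t^{1/3}$. If $\gamma'<0$, take $F_-=\alpha t^{1/3}$ and $F_+=(\beta+1/\log t)t^{1/3}$. In both cases $\Delta(t)\le(b_\nu(\alpha,\beta)-c/\log t)t^{1/3}$ for some $c>0$ and large $t$. So Proposition~\ref{prop:tube} applies to $h_{\nu,b}$.
\end{proof}

\subsection{The maximal rate}

\begin{proof}[Proof of Theorem~\ref{thm:error}(ii)]
Let $\nu=\nu_{\max}$ and $w_*=2a_*/3$, so that $\pi^2/(2\gamma'\gamma'')=w_*^3/6$. Write $s=\log t$ and $A(t)=a_*t^{1/3}(1-\xi/s^2)$. For a positive function $W(t)=w_*t^{1/3}(1+\eta(s))$, differentiation gives
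\begin{equation}\label{eq:ode}
\frac{t^{2/3}}{w_*}\,\frac d{dt}\Bigl(W-A+\frac{w_*^3}6\int^tW^{-2}\Bigr)=\eta'(s)+\chi(\eta(s))+\frac\xi{2s^2}+O(s^{-3}),
\end{equation}
where $\chi(\eta)=\frac\eta3+\frac16((1+\eta)^{-2}-1)$. The function $\chi$ is strictly convex on $(-1,\infty)$, and $\chi(\eta)=\eta^2/2+O(\eta^3)$ near $0$.

\emph{Existence.} It suffices to take $\xi=1$. Let $\eta=1/s+1/(s\log s)$. The right side of \eqref{eq:ode} is then $-1/(2s^2(\log s)^2)+O(s^{-3})$. With $F_-=-A+t^{0.3}$ and $F_+=F_-+W$, we get $\Delta(t)\le-ct^{1/3}/(s\log s)^2$ for large $t$. So Proposition~\ref{prop:tube} applies with $h\equiv1$, and it gives points which satisfy \eqref{eq:barrier}.

\emph{Nonexistence.} Suppose that $\xi>1$ and that $z$ satisfies \eqref{eq:barrier}. By Theorem~\ref{thm:profile}(i) we have $\bar\gamma(N_z)\le2$. Jensen's inequality then gives $\limsup N_z(t)/t\le\nu_{\max}$, so $z\in\Phi_{\nu_{\max}}$. Proposition~\ref{prop:energy} with $b=0$ gives $\CE_n(z)<n^{0.3}$ for large $n$. Also $Y_n\ge-A(S_n)-O(1)$ by \eqref{eq:translate}. In particular $S_n=n/\nu+O(n^{1/3})$.

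Let $\widetilde W(t)=W_k(z)$ for $(k-1)^4<\nu t\le k^4$. A single block contributes at most $O(\ell_k^{1/3})=O(t^{1/4})$ to the sum in $\CE_n$. So for large $t$ in this range and $(k-1)^4\le n\le k^4$,
\[
-A(t)-Ct^{0.3}\le Y_n\le Ct^{0.3}-\frac{w_*^3}6\int_0^t\widetilde W^{-2}.
\]
It follows that for large $t$,
\[
0<\widetilde W(t)\le W(t):=A(t)+C't^{0.3}-\frac{w_*^3}6\int_0^t\widetilde W^{-2}.
\]
This $W$ is locally Lipschitz, and $W^{-2}\le\widetilde W^{-2}$. So the left side of \eqref{eq:ode} is at most $O(t^{-1/30})$. Fix $\xi'\in(1,\xi)$. For almost every large $s$ we obtain
\[
\eta'(s)\le-\chi(\eta(s))-\frac{\xi'}{2s^2},\qquad\eta(s)>-1 .
\]
Thus $\eta$ is eventually strictly decreasing. Its limit is $0$, since otherwise $\chi(\eta)$ would be bounded away from zero and $\eta$ would tend to $-\infty$. Hence $y(s)=s\eta(s)$ is eventually positive. Choose $\delta>0$ with $(1-\delta)\xi'>1$. For almost every large $s$,
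\[
sy'(s)\le y-\frac{1-\delta}2y^2-\frac{\xi'}2\le\frac1{2(1-\delta)}-\frac{\xi'}2<0 .
\]
Integrating gives $y(s)\to-\infty$, a contradiction.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:error}(i) excludes $\nu=0$, where bounded error means that $z$ is surrounded by finitely many loops. Our construction produces only points with infinitely many loops, so it does not decide which sets contain a point of the former kind.

Some condition like \eqref{eq:atypical} is needed in Theorem~\ref{thm:profile}(ii), as the case $f(t)=\typ t$ shows. Which gauge criterion holds for functions that are typical over long stretches of scales, but not over all of them?

We have not treated the weighted loop counts of \cite[Section~5]{MWW}. For which weight distributions does Theorem~\ref{thm:main} extend to them?

\section*{Notation}
\begin{itemize}
\item $\gamma$ is the rate function \eqref{eq:gamma}, and $\omega_\mu(t)$ is the supremum of the $\mu$-masses of balls of radius $e^{-t}$.
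\item $I_g$ is the cost of a path, and $I^j_f$ is its discretization (Section~\ref{sec:ld}).
\item $S_n$ is the conformal radius walk, $R$ is its counting function, and $V_n$ controls diameters through \eqref{eq:diam}.
\item $Y_n=n-\nu S_n$, and $\P_\nu$ is the tilted law \eqref{eq:tilt}.
\item $E_n$, $M_n$ and $M^*(t)$ are attached to a corridor (Section~\ref{sec:corr}).
\end{itemize}

\end{document}
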